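\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf Multidimensional integrable equations\\ and classical S-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hamiltonian equations $u_t=iF(D)u+N(u)_x$, $N''(0)\ne0$, in any space dimension $d\ge2$. The dispersion law $F$ need only be smooth on a dense open set and nowhere one-dimensional. We find all such equations whose four-wave amplitude vanishes or, equivalently, which have an additional conservation law up to fourth order. The possible laws are $\sigma k^3+\gamma l^2/k$, $\gamma k^2/l$, $\gamma k^2\coth l$ and $\gamma k^2\cot l$. In particular, there are no genuinely three-dimensional examples. For these laws the amplitudes of all orders vanish exactly when $N$ is quadratic.
\end{abstract}

\tableofcontents

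\section{Introduction}

Several integrable equations in two space dimensions have the form $u_t=iF(D)u+uu_x$, where $D=-i\nabla$. With $(k,l)$ denoting the wave vector, they are the following.

1. The KP equations and, for $\sigma=0$, the Khokhlov--Zabolotskaya equation:
\begin{equation}\label{kp}
F=\sigma k^3+\gamma\,\frac{l^2}{k}.
\end{equation}

2. The two-dimensional intermediate wave equation:
\begin{equation}\label{ilw}
F=\gamma\delta\,k^2\coth\delta l,\qquad \delta^2\in\R .
\end{equation}
Here $\delta=i$ gives $\gamma k^2\cot l$, and $\delta=0$ stands for the limit $\gamma k^2/l$.

Zakharov, Odesskii, Onorato and Cisternino \cite{zooc} classified the one-dimensional laws with zero five-wave amplitude, assuming that the law for $k>0$ extends analytically to $k=0$. They also noticed that the five-wave amplitude of (\ref{ilw}) vanishes, but gave no classification for $d\ge2$. The equation with law (\ref{ilw}) is a form of the differential-difference KP equation \cite{djm}; its Lax pair can be found in \cite{gfnp}.

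In this paper we solve the classification problem in all dimensions $d\ge2$. The closest earlier classifications \cite{fmn,fnr,gfn,gfnp} use hydrodynamic reductions. They concern $d=2$ and allow more general nonlinear terms, but prescribe the nonlocal operator in advance.\footnote{For $d=1$ an unknown operator was also treated by the symmetry approach, see \cite{mn,hn}.} Here this operator is the unknown.

We study the equations
\begin{equation}\label{eq}
u_t=iF(D)u+N(u)_x,\qquad N(u)=\sum_{m\ge2}N_m\frac{u^m}{m!},\qquad N_2=1,\quad N_3=\beta,
\end{equation}
which are Hamiltonian with respect to the Gardner bracket. Wave vectors are written $p=(k,p_\perp)\in\R\times\R^{d-1}$, and $v=\nabla F$ is, up to sign, the group velocity. We make two assumptions.

\medskip
(A) $F$ is real, odd and $C^\infty$ on a dense open set $\Omega=-\Omega\subset\R^d$.

(B) There is no nonempty open subset of $\Omega$ which $v$ maps into a straight line.
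\medskip

Nothing is assumed about the singularities of $F$ or its behavior at $p=0$. Condition (B) says that $F$ is nowhere a function of a single linear form plus a linear function. The remaining terms in our main result are defined in Section 2.

\medskip
{\bf Theorem.} {\it Let $d\ge2$ and let $F$ satisfy (A), (B). The following are equivalent.

(i) The four-wave amplitude of (\ref{eq}) vanishes at all regular resonances.

(ii) Equation (\ref{eq}) has an additional conservation law up to fourth order.

(iii) $\beta=0$ and, up to adding a linear function, $F$ is given by (\ref{kp}) or (\ref{ilw}). Here $\sigma,\gamma\in\R$, $\gamma\ne0$, and $l$ is a real linear form on $\R^d$ not proportional to $k$.

The amplitudes of all orders $n\ge4$ vanish at regular resonances if and only if (iii) holds and $N=u^2/2$.}
\medskip

The main new statement is that (i) implies (iii). It is proved in Section 4. The relation between amplitudes and conservation laws in Section 2 is an idea of Zakharov and Schulman \cite{zs1,zs2}, which we justify under (A), (B). Section 3 derives the cancellation of amplitudes from the classical soliton formulas. For KP this cancellation is known; see \cite{zs2} and, for the scattering operator of KP-2, \cite{kp2}.

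\section{Scattering matrix}

Given wave vectors $p_1,p_2,\dots$ and a set of indices $J$, put
$$p_J=\sum_{j\in J}p_j,\qquad F_J=\sum_{j\in J}F(p_j),\qquad \Delta_J=F(p_J)-F_J,$$
and let $k_J$ be the first component of $p_J$. Take commuting parameters $\xi_j$ with $\xi_j^2=0$ and put $\xi_J=\prod_{j\in J}\xi_j$. The expression
$$u=\sum_{J\ne\emptyset}U_J\,\xi_J\,e^{i(p_J\cdot{\bf x}+F_Jt)},\qquad U_{\{j\}}=1,$$
solves (\ref{eq}) if and only if
\begin{equation}\label{rec}
\Delta_JU_J=-k_JS_J,\qquad S_J=\sum_{m\ge2}N_m\sum_{J=J_1\sqcup\dots\sqcup J_m}U_{J_1}\cdots U_{J_m}.
\end{equation}
The inner sum runs over unordered partitions into nonempty sets.

The $n$-wave resonance conditions are
\begin{equation}\label{res}
p_1+\dots+p_n=0,\qquad F(p_1)+\dots+F(p_n)=0.
\end{equation}
For $n\ge4$ we call a solution a {\it regular resonance} if $p_J\in\Omega$ for $1\le|J|\le n-1$, $\Delta_J\ne0$ for $2\le|J|\le n-2$, and the vectors $v(p_j)$ are pairwise distinct. At such a point (\ref{rec}) determines $S=S_{\{1,\dots,n-1\}}$, the {\it $n$-wave amplitude}. Up to a factor proportional to $k_n$, it is the coefficient of the formal scattering matrix of \cite{zs2,zooc}. For $n=4$ we get
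\begin{equation}\label{S4}
S=\beta-P_{12}-P_{13}-P_{14},\qquad P_{ij}=\frac{k_i+k_j}{F(p_i+p_j)-F(p_i)-F(p_j)},
\end{equation}
since $P_{23}=P_{14}$ on (\ref{res}).

We write $F''$ for the Hessian and $a_x$ for the first component of a vector $a$. We shall use twice the fact that a nonzero quadratic form vanishes on at most two hyperplanes.

\medskip
{\bf Lemma 1.} {\it (a) Neither $F''$ nor $\Delta_J$, $|J|\ge2$, vanishes on a nonempty open set.

(b) Near a solution of (\ref{res}) with $p_j\in\Omega$ and pairwise distinct $v(p_j)$, the solutions form a manifold. Any $n-2$ of the wave vectors can be included in a system of coordinates on it, and regular resonances are dense in it.

(c) For a dense open set of pairs $(a,b)$ there is a vector $e=(1,\zeta)$ such that
\begin{equation}\label{trans}
e\cdot v(a)=e\cdot v(b),\qquad F''(a)e\ne0.
\end{equation}
For a dense open set of points $a$ the same is true with $v(b)$ replaced by $0$.}

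\medskip
{\bf Proof.} (a) For $F''$ this follows from (B). The mixed derivative of $\Delta_J$ in two of its arguments is $F''(p_J)$.

(b) Fix $n-2$ vectors and move the other two, $p_i$ and $p_j$, keeping their sum fixed. The gradient of the frequency condition is then $v(p_i)-v(p_j)\ne0$. It remains to apply the implicit function theorem and (a).

(c) Put $w=v(a)-v(b)$. The vector $e$ exists if $w_\perp\ne0$ and the image of $F''(a)$ is not contained in $\R w$. These conditions define an open set. By (B), the first cannot fail on an open set. If the second fails on an open set, fix $a$ there with $F''(a)\ne0$ and vary $b$. Then $v(b)$ stays on the line $v(a)+{\rm Im}\,F''(a)$, contrary to (B). For $w=v(a)$, failure of the second condition on an open set makes the direction of $v$ locally constant, again contrary to (B). $\square$

\medskip
Now consider a functional with symmetric kernels
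$$I=\sum_{n\ge2}\frac1{n!}\int g_n\,u(p_1)\cdots u(p_n)\,\delta(p_1+\dots+p_n)\,dp_1\dots dp_n,\qquad g_2(p,-p)=\frac{G(p)}{k},$$
where $G$ is real, odd and smooth on $\Omega$. Energy, momenta and wave action correspond to $G=F$, linear $G$ and locally constant $G$. We call $I$ {\it additional} if on no nonempty open set $G$ is a multiple of $F$ plus an affine function. The cubic and quartic terms of $I_t=0$ give
\begin{gather}
g_3\sum_{j=1}^3F(p_j)=\sum_{j=1}^3G(p_j),\notag\\
g_4\sum_{j=1}^4F(p_j)=\beta\sum_{j=1}^4G(p_j)-\sum_{i<j}(k_i+k_j)\,g_3(p_i+p_j,p_{i'},p_{j'}),\label{g4}
\end{gather}
where $\{i',j'\}$ is the complement of $\{i,j\}$. We say that $I$ is {\it conserved up to fourth order} if the function $g_4$ defined by these formulas is bounded near each regular resonance. This is a weak requirement: poles at three-wave resonances are allowed.

\medskip
{\bf Lemma 2.} {\it Conditions (i) and (ii) are equivalent.}

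\medskip
{\bf Proof.} At a regular resonance the terms of the last sum in (\ref{g4}) with $\{i,j\}=\{1,2\}$ and $\{3,4\}$ add up to $P_{12}\sum G(p_j)$, and similarly for the other pairs. So the right hand side equals $S\sum G(p_j)$ there. The function $\sum F(p_j)$ has nonzero gradient. Hence $I$ is conserved up to fourth order if and only if
$$S\sum G(p_j)=0$$
at regular resonances. Thus (i) implies (ii), because $G=k^3$ is additional by (B).

Conversely, assume (ii) and let $S\ne0$ at some regular resonance. Then $\sum G(p_j)=0$ on an open piece of the resonance manifold. By the rule of Lagrange multipliers, at each point of this piece there is a number $\lambda$ such that $\nabla G(p_j)-\lambda v(p_j)$ is independent of $j$. By Lemma 1(b),
$$\nabla G(a)-\nabla G(b)=\lambda(a,b)\,w,\qquad w=v(a)-v(b)\ne0,$$
on a product of two balls, with smooth $\lambda$. Differentiating in $a$ or in $b$ and using the symmetry of Hessians, we find $\nabla_a\lambda=\mu w$ and $\nabla_b\lambda=\nu w$ for some functions $\mu,\nu$. Applying $\partial_{a_i}\partial_{b_j}$ to the $m$-th component gives
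$$\lambda_{a_ib_j}w_m+\nu w_jF''_{mi}(a)-\mu w_iF''_{mj}(b)=0.$$
Contract the indices $m$ and $i$ with vectors orthogonal to $w$. It follows that the form $F''(a)$ vanishes on $w^\perp$ wherever $\nu\ne0$.

If $\nu\not\equiv0$, we can fix $a$ with $F''(a)\ne0$ so that this holds for an open set of $b$. Then $v(b)$ lies on one of two lines, and on a single line for $b$ in a smaller open set. This contradicts (B). So $\nu\equiv0$, and likewise $\mu\equiv0$. Thus $\lambda$ is constant and $G-\lambda F$ is affine on a ball, so $I$ is not additional. $\square$

\section{Cancellation of all amplitudes for the integrable equations}

{\bf Lemma 3.} {\it Let $F$ be (\ref{kp}) or (\ref{ilw}), and let $N=u^2/2$. Then every amplitude vanishes at regular resonances.}

\medskip
{\bf Proof.} We use the soliton solutions of the KP and first modified KP equations \cite{jm}. Put
$$A_{ij}=\frac{(\lambda_i-\lambda_j)(\mu_i-\mu_j)}{(\lambda_i-\mu_j)(\mu_i-\lambda_j)},\qquad
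\tau=\sum_J\xi_J\prod_{\substack{i,j\in J\\ i<j}}A_{ij}\;\prod_{j\in J}\exp\sum_{m=1}^3t_m(\lambda_j^m-\mu_j^m),$$
where $J=\emptyset$ contributes $1$. Let $\tilde\tau$ be the result of replacing each $\xi_j$ by $\xi_j\lambda_j/\mu_j$. Then, with Hirota derivatives $D_m$ in $t_m$,
\begin{equation}\label{hir}
(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0,\qquad (D_1^2-D_2)\,\tilde\tau\cdot\tau=0.
\end{equation}

Take a regular resonance. By Lemma 1(b) and continuity we may suppose that all $k_j\ne0$. Assume first that $\sigma\ne0$, respectively $\delta\ne0$. The indices in $\tau$ run from $1$ to $n-1$.

For (\ref{kp}) choose complex $s,\lambda_j,\mu_j$ with
$$\gamma s^2=3\sigma,\qquad k_j=\lambda_j-\mu_j,\qquad l_j=s(\lambda_j^2-\mu_j^2).$$
Then $F(p_j)=4\sigma(\lambda_j^3-\mu_j^3)$. Put $(t_1,t_2,t_3)=(x,sy,4\sigma t)$ and $u=12\sigma\,\partial_x^2\log\tau$.

For (\ref{ilw}) choose $\lambda_j,\mu_j$ with
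$$k_j=\lambda_j-\mu_j,\qquad e^{2\delta l_j}=\lambda_j/\mu_j.$$
Then $F(p_j)=\gamma\delta(\lambda_j^2-\mu_j^2)$. Put $(t_1,t_2,t_3)=(x,\gamma\delta t,0)$ and replace $\xi_j$ by $\xi_je^{l_jy}$, so that $\tilde\tau(y)=\tau(y+2\delta)$. Set
$$u=2\gamma\delta\,\partial_x\log\frac{\tau(y+\delta)}{\tau(y-\delta)}.$$

In each case the corresponding identity in (\ref{hir}) yields $u_t=F(\partial_x,\partial_y)u+uu_x$. After a rescaling of the $\xi_j$ we have
$$u=\sum_{J\ne\emptyset} U_J\,\xi_J\,e^{k_Jx+l_Jy+F_Jt},\qquad U_J=C_J\,\frac{\chi(p_J)}{\prod_{j\in J}\chi(p_j)}.$$
Here $\chi=12\sigma k^2$ or $\chi=4\gamma\delta k\sinh\delta l$, and the coefficients $C_J$ of $\log\tau$ are polynomials in the $A_{ij}$. These $U_J$ satisfy (\ref{rec}).

All the $A_{ij}$ are finite. Indeed, if $\lambda_i=\mu_j$, then $p_i+p_j$ has the parameters $(\lambda_j,\mu_i)$. This gives $\Delta_{\{i,j\}}=0$, which is excluded. Hence all $U_J$ are finite. For $J=\{1,\dots,n-1\}$ we have $\Delta_J=0$ and $k_J\ne0$, so (\ref{rec}) gives $S=0$.

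Finally, by the implicit function theorem, a regular resonance for $\sigma=0$ or $\delta=0$ is a limit of regular resonances for nonzero values of the parameter. The amplitude is continuous under this limit. $\square$

\section{Solving the four-wave equation}

By (\ref{S4}), condition (i) is the functional equation
\begin{equation}\label{fe}
P_{12}+P_{13}+P_{14}=\beta
\end{equation}
on regular four-wave resonances. Adding a linear function to $F$ preserves (\ref{fe}) and (B). So does a linear change of the variables $p$ which fixes $k$. We use both operations freely.

\medskip
{\bf Proposition.} {\it If $F$ satisfies (A), (B) and (\ref{fe}), then (iii) holds.}

\medskip
{\bf Remark.} As in \cite{zooc}, we work near the trivial resonances. For $d\ge2$ this limit forces $F$ to have an expansion at the origin in some sector, so no analyticity is needed.

\medskip
{\bf Proof.} Put
$$\Delta(a,b)=F(a+b)-F(a)-F(b),\qquad T(a,b)=\frac{a_x+b_x}{\Delta(a,b)}+\frac{a_x-b_x}{\Delta(a,-b)}.$$
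A pair $(a,b)$ is {\it admissible} if $a,b,a\pm b\in\Omega$, $\Delta(a,\pm b)\ne0$ and $v(a)\ne v(b)$. Such pairs form a dense open set. For $\zeta\in\R^{d-1}$ let
$$c(\zeta)=\lim\frac{F(k,k\theta)}{k}\in\R\cup\{\infty\},\qquad k\to+0,\quad\theta\to\zeta,\quad(k,k\theta)\in\Omega,$$
whenever the limit exists.

\medskip
{\bf Step 1. Forward scattering.} {\it If $(a,b)$ is admissible and $e=(1,\zeta)$ satisfies (\ref{trans}), then $c(\zeta)$ exists and}
\begin{equation}\label{fw}
T(a,b)-\beta=\frac1{e\cdot v(a)-c(\zeta)}.
\end{equation}

Let $(a',b',\theta,k)$ be close to $(a,b,\zeta,0)$. Put $q=(k,k\theta)$ and
$$p_1=a'+\frac q2,\qquad p_2=-a'+\frac q2,\qquad p_3=b'-\frac q2,\qquad p_4=-b'-\frac q2.$$
The function $W(a',\theta,k)=[F(a'+q/2)-F(a'-q/2)]/k$ is smooth and equals $(1,\theta)\cdot v(a')$ at $k=0$. The resonance condition reads $W(a',\theta,k)=W(b',\theta,k)$. Since $F''(a)e\ne0$, it defines a manifold on which $(b',\theta,k)$ are part of a coordinate system.

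For small $k>0$ we have $v(p_1)\ne v(p_2)$, again because $F''(a)e\ne0$. The conditions $q\in\Omega$, $v(p_3)\ne v(p_4)$, $\Delta(p_3,p_4)\ne0$ hold on a dense set. The other conditions of regularity follow from admissibility. Now $P_{12}=(F(q)/k-W)^{-1}$, so (\ref{fe}) and continuity give
\begin{equation}\label{RW}
R\cdot\Big(W-\frac{F(q)}k\Big)=1,\qquad R=P_{13}+P_{14}-\beta,
\end{equation}
whenever $k>0$ and $q\in\Omega$. Fix $b'=b$ and choose a smooth solution $a'(\theta,k)$ of the resonance condition with $a'(\zeta,0)=a$. Then $R$ and $W$ become smooth functions of $(\theta,k)$, with values $T(a,b)-\beta$ and $e\cdot v(a)$ at $(\zeta,0)$. This proves (\ref{fw}).

\medskip
{\bf Step 2. Expansion at the origin.} A {\it sector} is a convex set
$$K=\{(k,k\theta):\ 0<k<k_0,\ \theta\in\Theta\},$$
where $\Theta\subset\R^{d-1}$ is nonempty, bounded, open and convex. We call it {\it tame} if $F(k,k\theta)/k$ agrees on $K\cap\Omega$ with a smooth function of $(k,\theta)\in(-k_0,k_0)\times\Theta$. {\it We claim that a tame sector exists.}

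If $T\not\equiv\beta$, Lemma 1(c) provides $a,b,e$ as in Step 1 with $T(a,b)\ne\beta$. Then (\ref{RW}) gives $F(q)/k=W-1/R$, which is smooth.

Suppose that $T\equiv\beta$. Take $a$ with $a,2a\in\Omega$, and $b=a-q$ with small $q\in\Omega$. Clearing denominators and using continuity, we get
\begin{equation}\label{Tb}
\big(F(q)-F(a)+F(a-q)\big)\big(2a_x-q_x-\beta\Delta(a,a-q)\big)=-q_x\,\Delta(a,a-q).
\end{equation}
If $2a_x\ne\beta\Delta(a,a)$ for some such $a$, then (\ref{Tb}) extends $F$ smoothly to $q=0$ with value $0$, and the claim follows.

Otherwise $\beta\ne0$, and
$$\frac{F(2a)}{2a_x}=\frac{F(a)}{a_x}+\frac1\beta$$
for all such $a$ with $a_x\ne0$. By Baire's theorem there is a vector $q^0$ with $q^0_x\ne0$ such that all the points $q=2^{-n}q^0$, $n\ge0$, lie in $\Omega$. Along this sequence $F(q)/q_x=O(n)$. Fix $a$ with $a_x\ne0$. The first factor in (\ref{Tb}) is $q_x\,O(n)$ and the second is $O(2^{-n})$. Hence $\Delta(a,a)=0$, which contradicts $\beta\Delta(a,a)=2a_x$. The claim is proved.

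From now on $K$ is tame. Then $c$ is smooth on $\Theta$ and $F$ extends smoothly to $K$. As $\varepsilon\to+0$, the functions $F(\varepsilon p)/\varepsilon$ converge to
$$F_0(k,k\theta)=k\,c(\theta)$$
with all derivatives, locally uniformly for $k>0$, $\theta\in\Theta$. Put $v_0(\theta)=\nabla F_0=(c-\theta\cdot\nabla c,\nabla c)$.

\medskip
{\bf Step 3. One long wave.} {\it Let $a\in\Omega$, $\varphi\in\Theta$, $f=(1,\varphi)$, $e=(1,\zeta)$. Suppose that}
\begin{equation}\label{cond}
\alpha:=f\cdot v(a)-c(\varphi)\ne0,\qquad e\cdot v(a)=e\cdot v_0(\varphi),\qquad F''(a)e\ne0.
\end{equation}
{\it Then $c(\zeta)$ exists and}
\begin{equation}\label{soft}
\frac{2\alpha-a_xF''(a)(f,f)}{\alpha^2}-\beta=\frac1{e\cdot v(a)-c(\zeta)}.
\end{equation}

Let $b=(k,k\theta)\in\Omega$ with $k\to+0$, $\theta\to\varphi$, so that $v(b)\to v_0(\varphi)$. Since $F''(a)e\ne0$, there are points $a'\to a$ with $e\cdot v(a')=e\cdot v(b)$. By Taylor's formula, $\Delta(a',\pm b)=\pm A+B$, where
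$$A=k\big(\alpha+o(1)\big),\qquad B=\frac{k^2}2\big(F''(a)(f,f)+o(1)\big).$$
As $\alpha=f\cdot(v(a)-v_0(\varphi))\ne0$, the pairs $(a',b)$ are eventually admissible. We have $T(a',b)=(2kA-2a'_xB)/(A^2-B^2)$, so (\ref{soft}) is the limit of (\ref{fw}).

{\it It follows that $c$ is not affine on $\Theta$.} If it is, subtract a linear function from $F$ so that $c=0$ and $v_0=0$ on $\Theta$. By Lemma 1(c), for $a$ in a dense open set there is an $e$ satisfying the last two conditions in (\ref{cond}), and it does not depend on $\varphi$. So (\ref{soft}) gives
$$a_xF''(a)(f,f)=2f_x\,(f\cdot v(a))-C(a)\,(f\cdot v(a))^2$$
with $C(a)$ independent of $f$. This holds on an open cone of vectors $f$, hence for all $f$. By polarization,
$$a_xF''(a)e'=e'_x\,v(a)\qquad\text{for all }e'\perp v(a).$$
By (B) there is a transverse coordinate $l$ with $kF_l\ne0$ on some open set of such points $a=(k,l,\dots)$. Take $e'=(1,\vartheta,0,\dots,0)$ with $\vartheta=-F_k/F_l$. Then
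$$F_{kk}+\vartheta F_{kl}=F_k/k,\qquad F_{kl}+\vartheta F_{ll}=F_l/k.$$
Differentiating $F_k+\vartheta F_l=0$, we obtain $\vartheta_k=\vartheta/k$ and $\vartheta_l=-1/k$. Thus $\vartheta_{kl}=-1/k^2$ while $\vartheta_{lk}=1/k^2$, a contradiction.

We shrink $\Theta$ so that the Hessian $c''$ is nonzero at each of its points.

\medskip
{\bf Step 4. Two long waves.} {\it We show that $\beta=0$ and that, after shrinking $\Theta$ and applying our two operations, $c(\theta)=h(\theta_1)$ with}
\begin{equation}\label{h}
h(\theta_1)=\gamma\theta_1^2\qquad\text{\it or}\qquad h(\theta_1)=\gamma/\theta_1,\qquad\gamma\ne0.
\end{equation}

For $\psi\in\Theta$ put $g(z)=c(\psi+z)-c(\psi)-z\cdot\nabla c(\psi)$. Take
$$a=(1,\psi),\qquad b=r(1,\psi+z),\qquad e=(1,\psi+\eta),\qquad 0<r\le\tfrac12,$$
with $\psi\pm z$ and $\psi+\eta$ in $\Theta$. For the law $F_0$, the first condition in (\ref{trans}) and equation (\ref{fw}) read
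\begin{gather}
g(z)+(\eta-z)\cdot\nabla g(z)=0,\label{hyp}\\
\frac1{g(\rho_+z)-\rho_+g(z)}+\frac1{g(\rho_-z)-\rho_-g(z)}=\beta-\frac1{g(\eta)},\qquad\rho_\pm=\frac{\pm r}{1\pm r}.\label{E}
\end{gather}
Equation (\ref{E}) does follow from (\ref{hyp}), provided that $\nabla g(z)$, $c''(\psi)\eta$ and the two denominators on the left are nonzero. To see this, choose $\varepsilon_n\to+0$ and $(a_n,b_n)\to(a,b)$ with $(\varepsilon_na_n,\varepsilon_nb_n)$ admissible. Since $\nabla g(z)\ne0$, there are $e_n=(1,\zeta_n)\to e$ satisfying (\ref{trans}) for these pairs. Now pass to the limit in (\ref{fw}).

The left side of (\ref{E}) does not contain $\eta$, and the right side does not contain $r$. We use these two facts in turn.

Fix $\zeta\in\Theta$ and put $Q=c''(\zeta)$. Let $\eta$ run over the small vectors in a narrow open cone around a direction on which $Q$ does not vanish, and put $\psi=\zeta-\eta$. For $z=s\eta$, $1\le s\le3$, the left side of (\ref{hyp}) is $Q(\eta,\eta)(s-s^2/2+o(1))$. So it vanishes for some $s$, and the provisos above hold for this $z$.

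Keep $\psi,z$ fixed and take $r=1/2$. By (\ref{E}), $g$ is constant near $\eta$ on the hyperplane (\ref{hyp}). Hence the nonzero vector $\nabla g(\eta)=\nabla c(\zeta)-\nabla c(\psi)$ is normal to this hyperplane, and $Q=g''(\eta)$ vanishes on $(\nabla c(\zeta)-\nabla c(\psi))^\perp$. So $\nabla c(\psi)$ lies on one of two fixed lines for an open set of $\psi$, and on a single line for a smaller open set. After our two operations and shrinking of $\Theta$ we have $c(\theta)=h(\theta_1)$ with $h''\ne0$.

For the rest of this step, $\psi,z,\eta$ denote first components only. Consider the Taylor series
$$g(z)=z^2\sum_{j\ge0}h_jz^j,\qquad h_j=\frac{h^{(j+2)}(\psi)}{(j+2)!},\qquad M(z):=\frac{z^2}{g(z)}=\sum_{j\ge0}m_j(\psi)z^j.$$
We have
$$g(\rho z)-\rho g(z)=-\rho(1-\rho)z^2\sum_{j\ge0}h_j(1+\rho+\dots+\rho^j)z^j.$$
Therefore
$$\frac1{g(\rho z)-\rho g(z)}=-\frac1{\rho(1-\rho)z^2}\sum_{j\ge0}\pi_j(\rho)z^j,$$
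where $\pi_j(\rho)$ is a polynomial equal to $m_j\rho^j$ plus terms of lower degree. The sums
$$E_j=\sum_\pm\frac{\rho_\pm^j}{\rho_\pm(1-\rho_\pm)}=\sum_\pm\frac{(\pm r)^{j-1}}{(1\pm r)^{j-2}}$$
are
$$E_0=4,\quad E_1=2,\quad E_2=0,\quad E_3=\frac{2r^2}{1-r^2},\quad E_4=-\frac{4r^4}{(1-r^2)^2}.$$
For each $r$, equation (\ref{E}) holds for all small $z\ne0$ with $\eta=z-g(z)/g'(z)$. So the coefficients of $z$ and $z^2$ on its left side do not depend on $r$. The functions $1,E_3,E_4$ are linearly independent, whence $m_3=m_4=0$ for every $\psi$.

Next, $\partial_\psi g=g'(z)-2z/m_0$, which is equivalent to
$$\partial_\psi M=M'-\frac{2M}z+\frac{2M^2}{m_0z}.$$
The coefficient of $z^3$ gives
$$\partial_\psi m_3=6m_4+\frac{4m_1m_3+2m_2^2}{m_0}.$$
Thus $m_2=0$. This means $h_1^2=h_0h_2$, that is, $4(h''')^2=3h''h''''$, or $(|h''|^{-1/3})''=0$. So $h''$ is a constant or a multiple of $(\theta_1-\theta_*)^{-3}$. Our two operations bring $h$ to the form (\ref{h}).

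For $h=\gamma\theta_1^2$ we have $\eta=z/2$, and both $-1/g(\eta)$ and the left side of (\ref{E}) equal $-4/(\gamma z^2)$. For $h=\gamma/\theta_1$ we have
$$g(z)=\frac{\gamma z^2}{\psi^2(\psi+z)},\qquad\eta=\frac{\psi z}{2\psi+z},$$
and both quantities equal $-2\psi(\psi+z)(2\psi+z)/(\gamma z^2)$. In either case $\beta=0$.

\medskip
{\bf Step 5. The law in a sector.} Put $l=k\theta_1$. Fix nearby points $\psi,\varphi^0\in\Theta$ which differ in the first component only. The tangents to the graph of $h$ at $\psi_1$ and $\varphi^0_1$ meet at an abscissa strictly between them. Let $\zeta^0$ be the point of the segment $[\psi,\varphi^0]$ with this first component.

Let $K'$ be a sufficiently short and narrow sector around the direction $\psi$. For $a\in K'\cap\Omega$, the quantities $v(a)$ and $a_xF''(a)$ are close to $v_0(\psi)$ and $F_0''(1,\psi)$. Hence, for $\varphi$ near $\varphi^0$, we have $\alpha\ne0$ and $\alpha':=F_l(a)-h'(\varphi_1)\ne0$. Also $F''(a)e\ne0$ for $\zeta$ near $\zeta^0$. The middle condition in (\ref{cond}) defines a hyperplane passing near $\zeta^0$:
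$$\alpha+\alpha'(\zeta_1-\varphi_1)+\sum_{j=2}^{d-1}v_{\perp,j}(a)\,(\zeta_j-\varphi_j)=0.$$
On this hyperplane, (\ref{soft}) takes the form
\begin{equation}\label{pde}
a_xF''(a)(f,f)=2\alpha+\frac{\alpha^2}{h(\zeta_1)-h(\varphi_1)-h'(\varphi_1)(\zeta_1-\varphi_1)}.
\end{equation}
If $v_{\perp,j}(a)\ne0$ for some $j\ge2$, we can vary $\zeta_1$ with $a,\varphi$ fixed. This is impossible, since $h'(\zeta_1)\ne h'(\varphi_1)$. So on $K'$ the function $F$ depends only on $k,l$.

Dropping the index $1$, we now have
$$\alpha=F_k+\varphi F_l-h(\varphi),\qquad\zeta=\varphi-\frac{\alpha}{\alpha'},\qquad F''(f,f)=F_{kk}+2\varphi F_{kl}+\varphi^2F_{ll}.$$
By continuity, the equations below hold for the extension of $F$ to the convex set $K'$. Along rays of $K'$, as $p\to0$, we have $F\to0$ and $v$ stays bounded.

{\bf Case 1.} Let $h=\gamma\theta_1^2$. The denominator in (\ref{pde}) is $\gamma(\zeta-\varphi)^2$, so the right hand side is $2\alpha+\alpha'^2/\gamma$. Comparing powers of $\varphi$ gives
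$$kF_{ll}=2\gamma,\qquad kF_{kl}=-F_l,\qquad kF_{kk}=2F_k+F_l^2/\gamma.$$
By the first two equations $kF_l-2\gamma l$ is constant, and letting $p\to0$ shows that it is zero. So $F=\gamma l^2/k+X(k)$. The third equation becomes $kX''=2X'$. Since $F\to0$, we get $X=\sigma k^3$. This is (\ref{kp}).

{\bf Case 2.} Let $h=\gamma/\theta_1$. The denominator in (\ref{pde}) is $\gamma(\zeta-\varphi)^2/(\varphi^2\zeta)$, and $\alpha'\zeta=2\gamma/\varphi-F_k$. The right hand side is
$$2\alpha+\frac1\gamma\,(\varphi^2F_l+\gamma)\Big(\frac{2\gamma}\varphi-F_k\Big)=F_k+4\varphi F_l-\frac{\varphi^2}\gamma F_kF_l.$$
Hence
$$kF_{kk}=F_k,\qquad kF_{kl}=2F_l,\qquad\gamma kF_{ll}=-F_kF_l.$$
The first two equations and $F\to0$ give $F=k^2X(l)$. The third gives $\gamma X'+X^2=\gamma^2\delta^2$ with a real constant $\delta^2$. Since $c=\gamma/\theta_1$, we have $lX(l)\to\gamma$ as $l\to0$. So $Y=1/X$ solves $\gamma Y'=1-\gamma^2\delta^2Y^2$ with $Y(0)=0$. Therefore $X=\gamma\delta\coth\delta l$. This is (\ref{ilw}).

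\medskip
{\bf Step 6. From the sector to the whole space.} Let $F_*$ be the law just found, considered on its natural domain. It satisfies (B): for (\ref{kp}) the gradient traces a parabola when $k$ is fixed, and for (\ref{ilw}) it does so when $l$ is fixed. By Lemma 3 it satisfies (\ref{fe}), so Step 1 applies to it. Shrink $\Omega$ so that both laws are defined on it. Let $Z\subset\R^d$ be the largest open set such that $F=F_*$ on $Z\cap\Omega$. Then $K'\subset Z$.

Call $\zeta$ {\it settled} if $Z$ contains a sector around the direction $\zeta$. We use the following observation.

{\it Let $V$ be an open set of pairs with $a,b,a+b\in Z$. Suppose that for a dense set of these pairs, (\ref{trans}) holds for $F_*$ with a settled $\zeta$. Then $a-b\in Z$ for all $(a,b)\in V$.}

Indeed, we may restrict the dense set to pairs which are admissible for both laws and have $a_x\ne b_x$. For them the right hand sides of (\ref{fw}) for $F$ and $F_*$ agree. So do the first terms of $T$. Hence the second terms agree, and $F(a-b)=F_*(a-b)$. The observation follows by continuity.

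Every $\omega\in\R^{d-1}$ is settled. To see this, choose a direction $\psi$ of $K'$ with $\psi_1\ne\omega_1$. Put $a^0=\Lambda(1,\psi)$ and $b^0=a^0-(1,\omega)$ with $\Lambda$ large. The directions of $b^0$ and $a^0+b^0$ are close to $\psi$, and the ratios $l/k$ for $a^0$ and $b^0$ differ. As in Step 5, for all $(a,b)$ near $(a^0,b^0)$ and all small $\varepsilon>0$, the pair $(\varepsilon a,\varepsilon b)$ satisfies (\ref{trans}) for $F_*$ with a direction $\zeta$ of $K'$. By the observation, the vectors $\varepsilon(a-b)$ lie in $Z$. They cover a sector around $\omega$.

Now Lemma 1(c) shows that $a,b,a+b\in Z$ always implies $a-b\in Z$. Taking $a,b\in\frac12K'$, we find that $Z$ contains a ball centered at $0$. Taking $b=-a$, we can double the radius of this ball indefinitely. Thus $Z=\R^d$. $\square$

\medskip
{\bf Proof of the Theorem.} Lemma 2 gives (i)$\Leftrightarrow$(ii), and the Proposition gives (i)$\Rightarrow$(iii). Lemma 3 gives (iii)$\Rightarrow$(i), since (\ref{S4}) does not involve $N_m$ with $m\ge4$.

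Assume (iii). If $N=u^2/2$, all amplitudes vanish by Lemma 3. Otherwise let $m\ge4$ be the least index with $N_m\ne0$. By (\ref{rec}) and Lemma 3, the $(m+1)$-wave amplitude equals $N_m$ at every regular resonance. It remains to show that regular resonances of every order exist.

For $n=4$ they were constructed in Step 1. Given one of order $n$, choose $\theta$ such that $v_0(\theta)$ differs from all $v(p_j)$. Add the wave $p_{n+1}=\varepsilon(1,\theta)$ and subtract it from $p_n$. The frequency condition is violated by $O(\varepsilon)$. Since $v(p_1)\ne v(p_2)$, small opposite shifts of $p_1,p_2$ restore it. For small $\varepsilon$ the velocities are pairwise distinct, so Lemma 1(b) gives a regular resonance of order $n+1$. $\square$

\section{Other equations}

By the Theorem, each of the following equations has a nonzero four-wave amplitude and no additional conservation law, even up to fourth order.

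1. Equations with $F=f(k)+\gamma l^2/k$, $\gamma\ne0$, where $f$ is odd, smooth for $k\ne0$ and not a linear combination of $k$ and $k^3$. They include the fractional, fifth-order and rotation-modified KP equations, and the KP-type extensions of the Benjamin--Ono and intermediate wave equations.

2. All equations satisfying (A), (B) whose law is bounded near $p=0$. Examples are the Zakharov--Kuznetsov law $k|p|^2$, the Shrira law $k|p|$ and the full dispersion KP law ${\rm sgn}\,k\,\sqrt{|p|\tanh|p|}$.

3. All equations satisfying (A), (B) whose group velocity is not confined to a two-dimensional plane, such as the three-dimensional KP and Khokhlov--Zabolotskaya equations.

4. All equations satisfying (A), (B) with $\beta\ne0$, such as the Gardner--KP equation.

\medskip
The one-dimensional law $k^2\cot k$ of \cite{zooc} is the restriction of (\ref{ilw}) to the line $l=k$. Its regular resonances are regular resonances of (\ref{ilw}). By Lemma 3, the five-wave cancellation found there for this law extends to every order.

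The Theorem does not cover laws which violate (B). Among these are the functions of $k$ alone, which are the subject of \cite{zooc}, and the Benjamin--Ono limit $k^2\,{\rm sgn}\,l$ of (\ref{ilw}).

\begin{thebibliography}{99}

\bibitem{zooc} V.E. Zakharov, A.V. Odesskii, M. Onorato, M. Cisternino, Integrable equations and classical S-matrix, arXiv:1204.2793. Journal version: Five-wave classical scattering matrix and integrable equations, Theor. Math. Phys. 180 (2014), 759--764.

\bibitem{djm} E. Date, M. Jimbo, T. Miwa, Method for generating discrete soliton equations II, J. Phys. Soc. Japan 51 (1982), 4125--4131.

\bibitem{gfnp} B. Gormley, E.V. Ferapontov, V.S. Novikov, M.V. Pavlov, Integrable systems of the intermediate long wave type in 2+1 dimensions, arXiv:2106.09602.

\bibitem{fmn} E.V. Ferapontov, A. Moro, V.S. Novikov, Integrable equations in 2+1 dimensions: deformations of dispersionless limits, arXiv:0903.3586.

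\bibitem{fnr} E.V. Ferapontov, V.S. Novikov, I. Roustemoglou, Towards the classification of integrable differential-difference equations in 2+1 dimensions, arXiv:1303.3430.

\bibitem{gfn} B. Gormley, E.V. Ferapontov, V.S. Novikov, On a class of integrable Hamiltonian equations in 2+1 dimensions, arXiv:2101.10282.

\bibitem{mn} A.V. Mikhailov, V.S. Novikov, Perturbative symmetry approach, J. Phys. A 35 (2002), 4775--4790.

\bibitem{hn} A.N.W. Hone, V.S. Novikov, On a functional equation related to the intermediate long wave equation, J. Phys. A 37 (2004), L399--L406.

\bibitem{zs1} V.E. Zakharov, E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980), 192--202.

\bibitem{zs2} V.E. Zakharov, E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988), 283--320.

\bibitem{kp2} On the scattering operator of the Kadomtsev--Petviashvili equation, preprint (2026), arXiv:2612.26745.

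\bibitem{jm} M. Jimbo, T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS Kyoto Univ. 19 (1983), 943--1001.

\end{thebibliography}

\end{document}
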